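# Minimally unsatisfiable 2-CNFs: exact classification, linear-time extraction, and enumeration in incremental polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all minimally unsatisfiable subsets of a 2-CNF can be listed in incremental polynomial time, and that one of them can be found in linear time. This answers questions of Abbasizanjani and Kullmann and of Kullmann and Clewer. We also sharpen the Abbasizanjani–Kullmann classification of minimally unsatisfiable 2-CNFs to an explicit bijection, which gives the exact number of isomorphism types.

## 1. Introduction

A 2-CNF is a finite set of non-tautological clauses with one or two literals. We exclude the empty clause, which is trivial to handle. A *2-MU* is an unsatisfiable 2-CNF all of whose proper subsets are satisfiable. Its *deficiency* is its number of clauses minus its number of variables. An *MUS* of a 2-CNF $F$ is a 2-MU contained in $F$. Isomorphisms may rename variables and flip signs.

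### Previous results

Abbasizanjani and Kullmann [AK] classified the 2-MUs. Those of deficiency 1 form four explicit families. For deficiency $k\ge2$, the implication digraph is a "weak double cycle", and the isomorphisms of the formulas are exactly those of the digraphs. They deduced:

- a quadratic-time isomorphism test;
- an embedding of the automorphism group in the dihedral group of order $4k$, for $k\ge 2$;
- the estimate $\Theta(n^{3k-1})$ for the number of types with $n$ variables and fixed $k$.

They announce, without proof, a linear-time isomorphism test by generalised bracelets, and leave general counting formulas to future work. They call the complexity of determining all MUSs of a 2-CNF "the most fundamental open question".

Kullmann and Clewer [KC] recognise 2-MUs in linear time. They ask whether one MUS can be found in less than quadratic time. They list the MUSs *containing a unit clause* in incremental polynomial time, and describe the general enumeration problem as "wide open".

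Polynomial-delay results for binary axioms in description logics [PS] rest on listing paths, whereas an MUS is in general not a path. Nor can one list the MUSs efficiently one deficiency at a time unless P = NP, since deciding whether an MUS of deficiency 1 exists is NP-complete [KWS, KC].

### New results

Let $F$ have $n$ variables and $m$ clauses. Running times refer to the usual RAM model.

**Theorem A.** All MUSs of a 2-CNF $F$ can be listed without repetition in incremental polynomial time. The $j$-th MUS is output within time $O(j^2n^3m)$. If there are $N$ of them, the algorithm halts within time $O((N+1)^2n^3m)$. The MUSs containing a unit clause can be listed with delay $O(nm)$.

In particular, given $F$ and a list of MUSs, one can in polynomial time find another MUS or conclude that the list is complete. We do not obtain polynomial delay for the general problem.

**Theorem B.** An MUS of an unsatisfiable 2-CNF can be found in time $O(m)$.

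A *code of order $k\ge 1$* is a sequence of integer pairs $(h_i,\ell_i)_{i\in\mathbb Z_{2k}}$ with $h_{i+k}=h_i\ge1$ and $\ell_i\ge0$. Its *weight* is $\sum_{i=0}^{k-1}h_i+\sum_{i=0}^{2k-1}\ell_i$. The dihedral group $\Gamma_k$ of order $4k$ acts on codes through
$$(h_i,\ell_i)_i\mapsto(h_{i+1},\ell_{i+1})_i,\qquad (h_i,\ell_i)_i\mapsto(h_{1-i},\ell_{-i})_i .$$

**Theorem C.**

1. The isomorphism types of 2-MUs with $n$ variables and deficiency $k$ correspond bijectively to the $\Gamma_k$-orbits of codes of order $k$ and weight $n$. A canonical code is computable in linear time. For $k\ge2$, the automorphism group is isomorphic to the stabiliser of the code.

2. With $\varphi$ Euler's function, the number $\tau(n,k)$ of these types satisfies
$$\sum_n\tau(n,k)x^n=\frac{x^k}{4k}\left(\sum_{\substack{d\mid k\\ d\text{ odd}}}\frac{\varphi(d)}{(1-x^d)^{3k/d}}+\sum_{d\mid k}\frac{\varphi(2d)}{\big((1-x^d)(1-x^{2d})\big)^{k/d}}\right)+\frac{x^k}{2(1-x)^2(1-x^2)^{\lfloor(3k-1)/2\rfloor}}.$$

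3. For fixed $k\ge2$, we have $\tau(n,k)\sim n^{3k-1}/\big(4k\,(3k-1)!\big)$. Moreover,
$$\sum_k\tau(n,k)=\frac{\lambda^n}{4n}+O\big((9/4)^n\big),$$
where $\lambda\approx3.1479$ is the real root of $\lambda^3-4\lambda^2+3\lambda-1$.

The *ladders* used below are a uniform notation for the formulas described in [AK]. Their shape is not new, but our proofs do not depend on [AK].

## 2. Ladders

We write $x\to y$ for the clause $\bar x\vee y$. The implication digraph $G(F)$ has both literals of each variable as vertices. A clause $x\vee y$ gives the arcs $\bar x\to y$ and $\bar y\to x$. A unit clause is read as $x\vee x$, and its arc is counted twice in degrees. By [APT], $F$ is unsatisfiable if and only if some strong component of $G(F)$ contains complementary literals. We call such a component *contradictory*.

The *mirror* $\overline W$ of a walk $W$ is obtained by reversing it and complementing its literals. In unions and inclusions, a walk stands for its set of clauses. A *path* repeats no literal, and a *regular* path repeats no variable.

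A *lasso* is a path $y_0\to\dots\to y_q$ such that $y_0,\dots,y_{q-1}$ is regular and $y_q=\bar y_\sigma$ for some $\sigma<q$. These are the "nearly regular paths" of [KC]. Its *stem* is $y_0,\dots,y_\sigma$ and its *loop* is $y_\sigma,\dots,y_q$. A lasso implies $\bar y_0$. Any walk from $x$ to $\bar x$ yields a lasso from $x$: shorten it to a path and stop at the first clash.

**Definition.** Let $k\ge1$, with indices modulo $2k$.

- Take regular paths $H_0,\dots,H_{k-1}$ on disjoint sets of variables. Single literals are allowed. Put $H_{i+k}=\overline{H_i}$. These paths are the *hubs*. Let $H_i$ run from $s_i$ to $t_i$, so that $s_{i+k}=\bar t_i$.
- For every $i\in\mathbb Z_{2k}$, take a path $L_i$ from $t_i$ to $s_{i+1}$, called a *link*. The interior literals of all links have new, pairwise distinct variables.

The union $X$ of the hubs and links is a *ladder of order $k$*.

The arcs of $H_0,\dots,H_{k-1},L_0,\dots,L_{2k-1}$ give distinct clauses, so $X$ has deficiency $k$. The digraph $G(X)$ is strongly connected. It consists of the hubs, the *forward* links $L_i$, and the *backward* links $\overline{L_{i+k}}$ from $t_{i+1}$ to $s_i$. The $s_i$ have in-degree 2, the $t_i$ have out-degree 2, and all other in- and out-degrees are 1.

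We may re-index a ladder by a *shift* $i\mapsto i+1$, or by the *reflection*
$$(H_i,L_i)\mapsto(H_{k+1-i},\overline{L_{-i}}).$$

We have $X=P\cup H_0\cup Q$ for the two loops
$$P=\overline{L_{2k-1}}\,H_{k-1}\cdots H_1\,\overline{L_k},\qquad Q=L_0\,H_1\cdots H_{k-1}\,L_{k-1}.\tag{1}$$
Here $P$ runs from $\bar s_0$ to $s_0$, and $Q$ runs from $t_0$ to $\bar t_0=s_k$. Their interiors avoid the variables of $H_0$, and they share no link clause. No interior literal of $P$ is complementary to an interior literal of $Q$. The *main loops* of $X$ are the $2k$ shifts of $Q$ and their mirrors. They include $P$.

**Lemma 1.** Let $f=(c\to d)$ be an arc of $L_k$, and let $v_1,\dots,v_p$ be the interior of $L_0$. Let $U$ consist of the literals on

- the hubs $H_1,\dots,H_k$,
- the links $L_i$ and $\overline{L_{i+k}}$ for $1\le i<k$,
- $L_k$ from $t_k$ to $c$, and $\overline{L_k}$ from $t_1$ to $\bar d$.

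Then:

(a) $U$ contains exactly one literal of each variable of $X$ other than those of the $v_i$.

(b) Every clause of $X-f$, other than the clauses $v_i\to v_{i+1}$, contains a literal of $U$.

(c) Every literal of $U$ is reachable from $s_k$ in $G(X-f)$.

(d) $X-f$ is satisfiable, and $U$ is the set of literals it implies.

*Proof.* Part (a) is immediate. For (b), each clause of $X-f$ outside $L_0$ is an arc of one of the listed paths. The first clause of $L_0$ contains $s_k$, and the last contains $s_1$. For (c), the backward links lead from $H_k$ to each of $H_{k-1},\dots,H_1$, and every listed link starts in one of $H_1,\dots,H_k$.

Since $Q\subseteq X-f$, this formula implies $s_k$, and hence all of $U$. By (b), it is satisfied by making $U$ true and making the $v_i$ either all true or all false. This proves (d). ∎

**Lemma 2.** Every ladder is a 2-MU.

*Proof.* A ladder is unsatisfiable because its digraph is strongly connected. By Lemma 1 and shifting, deleting any link clause makes it satisfiable.

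Now delete a clause $c\to d$ of $H_0$. Make $H_0$ true up to $c$ and false from $d$ on. Then $s_0$ and $s_k$ are true. Making the interiors of $P$ and $Q$ true satisfies all remaining clauses. ∎

## 3. Finding a ladder in linear time

**Proposition 3.** Every unsatisfiable 2-CNF contains a ladder, and one can be found in linear time.

With Lemma 2 this proves Theorem B. It also shows that **the 2-MUs are exactly the ladders**.

*Proof.* Inside a contradictory component, find a lasso and take its loop $R$, running from $\bar r$ to $r$, say. Both $r$ and $\bar r$ lie in the component, so we can also find a lasso $Y=(y_0,\dots,y_q)$ with $y_0=r$. For $i<q$, call $y_i$ *positive* and $\bar y_i$ *negative*. Cut $R$ at all positive and negative literals into *segments*.

**Step 1.** We arrange that no segment runs from a positive to a negative literal, except possibly the last arc of $Y$.

Suppose some positive literal precedes a negative one on $R$. Take the least $j$ for which this already happens among the variables of $y_0,\dots,y_j$. Then $j\ge1$. Mirroring $R$ does not change $j$, so we may assume that $y_j$ itself lies on $R$.

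Consider the literals of $R$ on the variables of $y_0,\dots,y_{j-1}$. By minimality, all negative ones precede all positive ones, and $y_j$ precedes a negative one. Hence those before $y_j$ are all negative, and so is the first one after $y_j$. Call the latter $z$.

Replace $Y$ by $y_0,\dots,y_j$ followed by $R$ from $y_j$ to $z$. This is again a lasso. With respect to it, $R$ meets first negative literals, then a final part of $Y$, then negative literals, and then positive literals. This is the required property. The index $j$ is found in one scan of $Y$, by keeping the earliest positive and the latest negative position on $R$.

**Step 2.** Write the resulting lasso again as $y_0,\dots,y_q$, with $y_q=\bar y_\sigma$. Discard the exceptional segment if there is one. After mirroring individual segments, each has one of two forms:

- It runs from $y_a$ to $y_b$, with $a,b<q$. Assign it the integer interval $(b,a]$, which may be empty.
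- It runs from $\bar y_c$ to $y_b$, with $c\le b<q$. Assign it the interval $(b,q]$.

For $\theta\in(\sigma,q]$, make $y_i$ true exactly when $i\ge\theta$. This satisfies $Y$ and makes $r$ false. So some segment of $R$ runs from a true to a false literal, which means that its interval contains $\theta$. Thus the intervals cover $(\sigma,q]$.

Choose a minimal subcover by the usual greedy sweep. This takes linear time, since the endpoints lie in $\{0,\dots,q\}$. Let the chosen segments be $E_1,\dots,E_g$, with intervals $(b_j,a_j]$ in increasing order. Put $a_0=\sigma$. Covering and minimality give
$$b_1\le a_0<b_2\le a_1<\dots<b_g\le a_{g-1}<a_g=q.$$

**Step 3.** Write $Y[a,b]$ for the path $y_a,\dots,y_b$. The paths $K_j=Y[b_{j+1},a_j]$, for $0\le j<g$, are disjoint. For $1\le j<g$, the segment $E_j$ runs from the end of $K_j$ to the start of $K_{j-1}$. The segment $E_g$ runs from some $\bar y_c$, with $c\le b_g$, to the start of $K_{g-1}$.

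Let $i$ be least with $c\le a_i$. Put $c'=\max(c,b_{i+1})$ and $k=g-i\ge1$. We obtain a ladder as follows.

- The hubs $H_0,\dots,H_{k-1}$ are $Y[c',a_i],K_{i+1},\dots,K_{g-1}$.
- The forward links $L_0,\dots,L_{k-2}$ are the parts of $Y$ between them.
- The link $L_{k-1}$ is $Y[a_{g-1},q]$ followed by $\overline D$. Here $D=E_iK_{i-1}\cdots E_1K_0$ runs from $y_{a_i}$ to $y_\sigma$, and is trivial if $i=0$.
- The backward links into $H_0,\dots,H_{k-1}$ are $E_{i+1},\dots,E_g$, with one adjustment. If $c'>b_{i+1}$, append $Y[b_{i+1},c']$ to $E_{i+1}$. If $c'>c$, prepend the mirror of $Y[c,c']$ to $E_g$.

The interiors of the segments have distinct variables, all outside $Y$. The parts of $Y$ used above are internally disjoint, by the inequalities of Step 2 and because $c>a_{i-1}$ when $i>0$. So this is a ladder. ∎

## 4. The enumeration algorithm

We follow the general scheme of traversing a graph whose vertices are the solutions, as in [SS]. An MUS may have exponentially many neighbours. We show in this section that they can be generated with few repetitions, and in Section 5 that every MUS is reached.

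An *anchor* is a triple $(A,U,(v_1,\dots,v_p))$, where $A\subseteq F$ and the literals of $U$ and the $v_i$ have pairwise distinct variables. We require:

- **(A1)** $A$ implies every literal of $U$.
- **(A2)** Every clause of $A$ either is a *chain clause* $v_i\to v_{i+1}$, or contains a literal of $U$ and no variable of $v_2,\dots,v_{p-1}$.

Replacing the sequence by $(\bar v_p,\dots,\bar v_1)$ gives another anchor. The *anchors of a ladder* $X$ are the following, each taken in both orientations:

- each main loop $\bar r\to v_1\to\dots\to v_p\to r$, with $U=\{r\}$;
- each $X-f$, where $f$ is a link clause, with $U$ and the $v_i$ as in Lemma 1.

There are $O(n)$ of them.

Fix an anchor. A *route* is a walk in $G(F)$ from $U$ to $\overline U$ that contains no $\bar v_i$. It is *simple* if it is a path with no interior literal in $U\cup\overline U$. Every route can be shortened to a simple route.

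A *probe* is the initial part $y_0,\dots,y_q$ of a simple route, up to the first literal $y_q$ whose complement lies in $U\cup\{y_0,\dots,y_{q-1}\}$. For a probe $Y$, the formula $A\cup Y$ is unsatisfiable by (A1). By greedy deletion, choose an inclusion-minimal $A'\subseteq A\setminus Y$ such that $A'\cup Y$ is unsatisfiable. Put $M(Y)=A'\cup Y$.

**Lemma 4.** $M(Y)$ is an MUS.

*Proof.* The clauses of $A'$ are necessary by construction. For $1\le t\le q$, we give an assignment satisfying $A'$ and all arcs of $Y$ except $y_{t-1}\to y_t$.

Make $U$ and $y_0,\dots,y_{t-1}$ true, and make $y_t,\dots,y_{q-1}$ false. Make a remaining $v_j$ true exactly when it is reachable from a true $v_i$ on $Y$ by chain clauses in $A'$. The required arcs of $Y$ are satisfied. By (A2), so are the non-chain clauses of $A'$.

Suppose a chain clause of $A'$ is violated. Then $A'$ contains a stretch $S=(v_i\to\dots\to v_j)$ from a true literal of $Y$ to a false literal of $Y$. Take $S$ shortest, so that none of its interior literals lies on $Y$. Their complements do not lie on $Y$ either, because $Y$ is part of a route. By (A2), the interior variables of $S$ therefore occur in no other clause of $M(Y)$.

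Since $v_i$ precedes $v_j$ on $Y$, the formula $Y$ implies $v_i\to v_j$. Any model of $M(Y)\setminus S$ could thus be extended to $S$. So $M(Y)\setminus S$ is unsatisfiable, contrary to the minimality of $A'$. ∎

**Lemma 5.** For a fixed anchor of a ladder, the pairs $(Y,M(Y))$ can be listed with delay $O(nm)$. Each MUS occurs in $O(n)$ of them.

*Proof.* Use backtracking as in [RT]. Extend the current path only if the result is an initial part of a simple route, and stop as soon as it is a probe. The permitted next literals are found by one backward search from $\overline U$, after deleting $U$, the current path and all $\bar v_i$. The depth is at most $n$ and there are no dead ends, so the delay is $O(nm)$. Computing $M(Y)$ takes $O(n)$ satisfiability tests on $O(n)$ clauses.

Suppose $M(Y)=M$. Then $M\setminus A=Y\setminus A$. By (A2), the first clause $\bar y_0\vee y_1$ of $Y$ is not in $A$. The only literals of $\overline U$ that can occur in clauses of $Y$ are $\bar y_0$ and $y_q$. Hence all probes yielding $M$ start at one of at most two literals.

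These probes are paths in $G(M)$. A path in a ladder has a choice, forward or backward, only at the literals $t_i$. After changing direction it makes no further choice, since the next $t_i$ has already been visited. So a path is determined by its endpoints and its first and last choices. This leaves $O(n)$ probes. ∎

**Algorithm.** Keep a dictionary of the MUSs found so far, and a queue of those not yet processed. Whenever a new MUS is found, output it and add it to both.

1. For each contradictory component $C$, find one MUS among the clauses whose literals lie in $C$. These clauses are unsatisfiable, since $C=\overline C$.
2. While the queue is nonempty, remove an MUS $X$. For each anchor of $X$ and each of its probes $Y$, compute $M(Y)$.

**Running time.** While at most $j$ MUSs have been found, $O(jn)$ anchors have been started. By Lemma 5, each has produced $O(jn)$ probes. A probe costs $O(nm)$, including the dictionary operation in a trie. This gives the bounds of Theorem A for the general problem, once we know that every MUS is found.

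## 5. Every MUS is found

Call an MUS *found* if the algorithm eventually outputs it. Step 2 guarantees the following.

> $(\ast)$ If $(A,U,(v_i))$ is an anchor of a found MUS and $W$ is a route for it, then $A\cup W$ contains a found MUS.

We prove two exchange lemmas. In both, an obstacle to applying $(\ast)$ produces a found MUS with a longer hub.

**Lemma 6.** Let $X$ be found, let $f$ be a link clause of $X$, and let $X-f\subseteq K\subseteq F$. Suppose that $G(K)$ has a walk from $u$ to $\bar u$ for some literal $u$ implied by $X-f$. Then $K$ contains a found MUS.

*Proof.* Fix $f$ and $K$. If some $X$ satisfying the hypotheses has order 1, choose such an $X$ with longest hub. Otherwise choose any $X$ satisfying them. Use the notation of Lemma 1, so that $u\in U$.

Suppose $G(K)$ has a walk, avoiding the variables of $U$, from some $v_i$ to some $\bar v_j$, or from some $\bar v_i$ to some $v_j$. The reflection keeps $f$ on $L_k$ and mirrors $L_0$, so we may assume the first case. Adding chain clauses gives a walk from $v_1$ to $\bar v_1$. Hence $G(K)$ has a lasso $Z$ from $v_1$ that avoids the variables of $U$.

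With $P$ as in (1), put
$$X'=P\cup H_0\cup\{t_0\to v_1\}\cup Z.$$
All variables of $P\cup H_0$ are variables of $U$. So $X'$ is a ladder of order 1. Its hub is $H_0$ followed by the stem of $Z$, and its links are $P$ and the loop of $Z$.

The walk along this hub, around the loop of $Z$, and along the mirrored hub is a route for the anchor $P$ of $X$. By $(\ast)$, $X'$ contains a found MUS. By Lemma 2, $X'$ itself is therefore found.

The clause $f$ lies on the link $P$ of $X'$, and $X'-f\subseteq K$. Also $X'-f$ implies $\bar t_0=s_k$. By Lemma 1(c), $G(K)$ has a walk from $s_k$ through $u$ and $\bar u$ to $\bar s_k$. Thus $X'$ satisfies the hypotheses, has order 1, and has a longer hub than $H_0$. This contradicts the choice of $X$.

So no such walk exists. The given walk from $u$ to $\bar u$ has a subwalk $W$ from $U$ to $\overline U$ whose interior avoids the variables of $U$. By what we have shown, $W$ cannot contain both a $v_i$ and a $\bar v_j$. It is therefore a route for one of the two anchors on $X-f$. Apply $(\ast)$. ∎

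**Lemma 7.** Let $X$ be found, let $e\in X$, and let $X-e\subseteq K\subseteq F$. Suppose that $G(K)$ has a walk from $\bar x$ to $x$ for some literal $x$ of $e$. Then $K$ contains a found MUS.

*Proof.* Suppose not. Then every found MUS $X'\subseteq K\cup\{e\}$ contains $e$, and $X'-e$ implies $\bar x$. By Lemma 6, $e$ is a hub clause of every such $X'$. Choose $X$ among them so that the hub containing $e$ is as long as possible.

Write $e=(c\to d)$ as an arc of $H_0$. Let $S$ consist of the literals on $H_0$ from $s_0$ to $c$, and on $H_k$ from $s_k$ to $\bar d$. It contains one literal of each variable of $H_0$, and $\bar x\in S$. So $G(K)$ has a path $W$ from some $u\in S$ to some $u'\in\overline S$ whose interior avoids the variables of $H_0$. No clause of $W$ contains a literal of $S$. Shifting by $k$ if necessary, we assume that $u$ lies on $H_0$.

*Claim.* Let $f$ be a link clause of $X$ containing $s_0$ or $s_k$. Then no literal implied by $X-f$ has a walk to its complement in $G((X-f)\cup W)$.

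Otherwise Lemma 6 gives a found MUS $X'\subseteq(X-f)\cup W\subseteq K\cup\{e\}$. The arc $c\to d$ lies on a hub $B$ of $X'$. Every arc of $G(X')$ entering $S$ comes from $X-f$. So in $G(X')$, the literals of $S\setminus\{s_0,s_k\}$ have in-degree at most 1, and so does at least one of $s_0,s_k$.

A hub starts only at a literal of in-degree 2. Following $B$ backwards from $c$, and $\overline B$ backwards from $\bar d$, we see that $B$ properly contains $H_0$. This contradicts the choice of $X$ and proves the claim.

Let $P,Q$ be as in (1). The claim has two consequences.

(i) *$W$ meets neither the interior of $Q$ nor that of $\overline Q$.* Suppose it meets the interior of $Q'\in\{Q,\overline Q\}$ at $z$. Let $f$ be the first clause of $Q'$, which contains $s_k$. The formula $X-f$ contains $P$, so it implies $s_0$. Follow $H_0$ from $s_0$ to $u$, then $W$ to $z$, then $Q'$ to $s_k$, and then $H_k$ to $\bar s_0$. This walk contradicts the claim.

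(ii) *$W$ does not meet both the interior of $P$ and that of $\overline P$.* Otherwise, for some $P'\in\{P,\overline P\}$ with interior $v_1,\dots,v_p$, the path $W$ leads from some $v_i$ to some $\bar v_j$. Let $f$ be the clause $v_p\to s_0$. Since $X$ is unsatisfiable, $X-f$ implies $\bar s_0$, and hence $v_1$. The walk from $v_1$ through $v_i$ and $\bar v_j$ to $\bar v_1$ contradicts the claim.

There are now two cases for the endpoint $u'$.

*Case 1: $u'$ lies on $H_k$, between $\bar c$ and $\bar s_0$.* Follow $H_0$ from $s_0$ to $u$, then $W$, then $H_k$ to $\bar s_0$. This walk lies in $G(K)$. By (ii), it is a route for the anchor $P$ or the anchor $\overline P$.

*Case 2: $u'$ lies on $H_0$, between $d$ and $t_0$.* Let $R$ follow $H_0$ from $s_0$ to $u$, then $W$, then $H_0$ to $t_0$. The walk $\overline R\,P\,R$ runs from $s_k$ to $\bar s_k$ in $G(K)$. By (i) and the properties of (1), it contains no complement of an interior literal of $Q$. So it is a route for the anchor $Q$.

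Since $P,Q\subseteq K$, in both cases $(\ast)$ gives a found MUS in $K$, a contradiction. ∎

**Proof of Theorem A.** Let $T$ be any MUS of $F$. Since $G(T)$ is strongly connected, it lies in a contradictory component. By Step 1, that component contains a found MUS.

*Some found MUS shares a variable with $T$.* Over all found $X$, take a shortest path $R$ in $G(F)$ from a vertex $u$ of $G(X)$ to a vertex $z$ of $G(T)$. Suppose it has positive length. Let $W$ consist of $R$, a walk from $z$ to $\bar z$ in $G(T)$, and $\overline R$. Choose a clause $e\in X$ containing $\bar u$.

Lemma 7 gives a found MUS $X'\subseteq(X-e)\cup W$. Since $X-e$ is satisfiable, $X'$ contains a clause of $W$. So $G(X')$ contains a vertex of $G(T)$, or a vertex of $R$ other than the first. This contradicts the choice of $R$.

*$T$ is found.* Among the found MUSs sharing a variable with $T$, choose $X$ with $|X\setminus T|$ minimal. Suppose $X\ne T$. Then some $e\in X\setminus T$ contains a variable of $T$, since otherwise the connectivity of $X$ would give $X\subseteq T$.

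As $G(T)$ is strongly connected, Lemma 7 applies to $K=(X-e)\cup T$ and gives a found MUS $X'\subseteq K$. It contains a clause of $T$, because $X-e$ is satisfiable, and $|X'\setminus T|<|X\setminus T|$. This contradiction shows that $X=T$.

*Unit clauses.* For a unit clause $r$, use the anchor consisting of that clause, with $U=\{r\}$ and $p=0$. Its probes are exactly the lassos $Y$ from $r$, since a lasso extends to a simple route along its mirrored stem. Here $M(Y)=Y\cup\{r\}$. Every MUS containing the clause $r$ contains such a lasso, and so has this form.

A ladder with a unit clause has order 1. It has either one unit clause and two lassos from it, or two unit clauses and one lasso from each. So it arises from at most two pairs $(r,Y)$. Generate all pairs by Lemma 5 and put new MUSs in a buffer. Output one MUS after every second pair, and empty the buffer at the end. The delay is $O(nm)$. ∎

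## 6. Proof of Theorem C

**Part 1.** Give a ladder the code in which $h_i$ is the number of literals on $H_i$, and $\ell_i$ is the number of interior literals of $L_i$. Its weight is the number of variables. Every code occurs, and ladders with equal codes are isomorphic. The shift and the reflection of Section 2 induce the stated action of $\Gamma_k$.

The hubs and links of $G(X)$ are determined by the in- and out-degrees. For $k\ge2$, the links arrange the hubs in a cycle of length $2k\ge4$. An indexing is then a choice of $H_0$ and of a direction, so $\Gamma_k$ acts simply transitively on the $4k$ indexings. For $k=1$, the only further freedom is to mirror a link, which does not change the code. In both cases the orbit of the code is a complete isomorphism invariant.

For $k\ge2$, an automorphism is determined by the image of one indexing. That image can be any indexing with the same code. This identifies the automorphism group with the stabiliser.

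A code can be read off in one traversal of $G(X)$. Booth's algorithm [B] finds the lexicographically least rotation of a word in linear time. Apply it to the code and to its reflection, and take the smaller result.

**Part 2.** Apply Burnside's lemma to the $k$ positions $h_i$ and the $2k$ positions $\ell_i$. The constraints $h_i\ge1$ give a factor $x^k$, and each cycle of length $d$ on the positions gives a factor $(1-x^d)^{-1}$.

- For odd $d\mid k$, each of the $\varphi(d)$ shifts of order $d$ has $3k/d$ cycles of length $d$.
- For $d\mid k$, each of the $\varphi(2d)$ shifts of order $2d$ has $k/d$ cycles of length $d$ on the hub positions. It has $k/d$ cycles of length $2d$ on the link positions.
- For even $k$, every reflection fixes two positions. For odd $k$, half of the reflections fix three positions and the other half fix one.

For both parities, the average contribution of a reflection is
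$$x^k(1-x)^{-2}(1-x^2)^{-\lfloor(3k-1)/2\rfloor}.$$
Averaging over the $4k$ group elements gives the formula. For $n=1,\dots,5$, the total numbers of types are $1,3,7,15,32$.

**Part 3.** The identity contributes $x^k/\big(4k(1-x)^{3k}\big)$. For $k\ge2$, all other terms have their poles at roots of unity, with order less than $3k$. This gives the first estimate.

Summed over $k\ge1$, the identity terms give
$$\frac14\log\frac{(1-x)^3}{1-4x+3x^2-x^3}.$$
The coefficient of $x^n$ is $(\lambda^n+\mu^n+\bar\mu^n-3)/(4n)$. Here $\mu,\bar\mu$ are the non-real roots of the cubic, and $|\mu|^2=1/\lambda<1$.

The remaining terms have nonnegative coefficients. At $x=4/9$,
$$\rho:=\frac{x}{(1-x)(1-x^2)}=\frac{324}{325}<1,$$
and the series of each non-identity element of $\Gamma_k$ has value $O(\rho^k)$, uniformly in $k$ and in the element. So the sum of the remaining terms over all $k$ converges at $4/9$. Its coefficients are therefore $O((9/4)^n)$. ∎
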